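\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}

\title[A direct proof of dispersive-dissipative estimates]{A direct proof of dispersive-dissipative estimates\\ for generalized wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the $L^p-L^q$ estimates of D'Abbicco, Ebert and Lagioia for damped oscillating multipliers with convex level sets of finite type. All the decay rates are read off from one dyadic bound. For some critical orders, when $p=1$ or $q=\infty$, the original statements are false. We prove them there with a logarithmic factor, and show that in general it cannot be improved.
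\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the $L^p-L^q$ norm, $1\leq p\leq2\leq q\leq\infty$, of the multiplier
\begin{equation}\label{eq:mult}
\rho(\xi)^\mu\,e^{it\omega(\rho(\xi))-t\alpha(\rho(\xi)^2)},\qquad \xi\in\R^n,
\end{equation}
where $\rho$ is positively homogeneous of degree~$1$ and $\Sigma=\{\rho=1\}$ is a convex hypersurface of finite type. Such multipliers describe the damped oscillations of $u_{tt}+2\alpha(A)u_t+\beta(A)u=0$, where $A$ has symbol $\rho^2$. The plate, Boussinesq and Klein-Gordon equations are of this form. Our aim is a simpler proof of the main result of D'Abbicco, Ebert and Lagioia, \cite[Theorem~1]{DEL}, and of its high frequency companions \cite[Theorems~2 and~3]{DEL}.

\subsection{The dispersive estimates}

Without damping, dyadic estimates for inhomogeneous phases were obtained in~\cite{GPW,COX} for $\rho=|\xi|$, and in~\cite{CMY} for hypersurfaces of finite type. The latter work rests on the theorem of Bruna, Nagel and Wainger~\cite{BNW}. The proof in~\cite{DEL} starts from the estimates of~\cite{CMY} and derives an undamped theorem, with limit cases in $H^1$ and $\mathrm{BMO}$. The damping is then split off as a separate operator, controlled by an $L^1-H^1$ estimate from~\cite{DE25}, and the number of derivatives given to each factor is optimized. A similar factorization is used in the later paper~\cite{DL}.

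Our proof uses none of these results, and no Hardy spaces. It has two steps.
\begin{itemize}
\item To estimate the kernel at $x$, we integrate by parts inside the hyperplanes orthogonal to $x$, along the rays leaving the minimum point of $\rho$. One system of coordinates covers a whole half-space, so no angular partition of unity and no asymptotic expansion is needed. What remains is a one-dimensional van der Corput integral.
\item The damping stays in the amplitude. The resulting bound at frequency $N$ is piecewise a power of $N$, and each decay rate in~\cite{DEL} is its value at a break point.
\end{itemize}

Several ingredients are borrowed. The proof of Lemma~\ref{lem:convex} near $u=0$ is Ruzhansky's argument~\cite{Ru}, which develops that of Sugimoto~\cite{Su}. Both authors integrate by parts along rays, locally near a critical point. The interpolation at a fixed frequency is the one in~\cite{DEL}, and Littlewood-Paley theory is used as in~\cite{CMY}. Oscillation and diffusion were estimated together, for homogeneous phases, in~\cite{DE21}. For $a\neq1$, Lemma~\ref{lem:sum} is the usual count of stationary scales (see~\cite{GPW,Me}), and its other part is a variant of the weighted van der Corput estimates in~\cite{KPV,Me}.

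\subsection{A correction in the critical endpoint cases}

Theorem~1 of~\cite{DEL} does not hold exactly as printed. For instance, it predicts the decay $t^{-1}$ for a three-dimensional Boussinesq kernel whose size is at least $ct^{-1}\log t$ (Example~\ref{ex:corner}). The reason is that the finite set of exceptional frequencies in \cite[Lemma~3.1]{DEL} depends on $x$, and its cardinality need not be bounded when $a=1$. For homogeneous phases, the failure of critical estimates at $p=1$ or $q=\infty$ is classical, see~\cite{Mi}.

Theorem~\ref{thm:low} below is the printed statement for all $1<p\leq2\leq q<\infty$, and also for $p=1$ or $q=\infty$ with the exception of at most two values of $\mu$. For these values it carries a logarithm, whose power is attained by the models in~\textsection\ref{sec:models}. Appendix~\ref{sec:app} removes the logarithm in some further cases. We do not claim that it is necessary for every individual phase in the cases that remain.

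\subsection{Notation and classical tools}

We write $f\wedge g=\min\{f,g\}$, $s_+=\max\{s,0\}$ and $\br{s}=\max\{1,s\}$. Constants in $\lesssim$ and $\sim$ never depend on $t$, $x$ or the frequency $N$. The space of multipliers from $L^p$ to $L^q$ is $M_p^q$. Recall that $M_p^q=M_{q'}^{p'}$, that $M_2^2=L^\infty$, and that $\|\Phi\|_{M_1^q}=\|\mathscr F^{-1}\Phi\|_{L^q}$ for $q>1$. For $1\leq p\leq2\leq q\leq\infty$ we put
\[
d=\min\Big\{\frac2p-1,\,1-\frac2q\Big\},\qquad \kappa=\mu+n\Big(\frac1p-\frac1q\Big).
\]
We say that $(p,q)$ is \emph{interior} if $p>1$ and $q<\infty$, that it is the \emph{corner} if $(p,q)=(1,\infty)$, and that it lies on an \emph{edge} otherwise.

We fix $0\leq\psi\in\mathcal C_c^\infty(\R)$, supported in $[1/2,2]$, with $\sum_{N\in2^\Z}\psi(r/N)=1$ for $r>0$, and set
\[
\chi_0(r)=\sum_{N\leq1}\psi(r/N),\qquad \chi_1(r)=\sum_{N\geq1}\psi(r/N).
\]
The general thresholds $N_0,N_1$ of~\cite{DEL} reduce to $1$ by a dilation.

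Besides the Riesz-Thorin theorem, we use two textbook facts (see~\cite{St70,St93}).
\begin{itemize}
\item \emph{Van der Corput's lemma.} If $f$ is real and $|f^{(k)}|\geq\Lambda$ on an interval, with $f'$ monotone if $k=1$, then the integral of $e^{if}$ over it is at most $C_k\Lambda^{-1/k}$ in modulus.
\item \emph{The Littlewood-Paley inequalities.} If $1<p\leq2\leq q<\infty$, the usual dyadic projections satisfy $\sum_j\|\Delta_jf\|_{L^p}^2\lesssim\|f\|_{L^p}^2$ and $\|f\|_{L^q}^2\lesssim\sum_j\|\Delta_jf\|_{L^q}^2$ for $f\in\mathcal S$.
\end{itemize}

\subsection{Plan of the paper}
\begin{itemize}
\item \textsection\ref{sec:finite} contains the only geometric fact that we need;
\item in~\textsection\ref{sec:stationary} we estimate the dyadic kernels;
\item in~\textsection\ref{sec:estimates} we state the theorems;
\item in~\textsection\ref{sec:models} we show that the logarithms occur for the standard models;
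\item \textsection\ref{sec:prooflow} and~\textsection\ref{sec:proofhi} contain the proofs at low and at high frequencies;
\item Appendix~\ref{sec:app}, which is not used elsewhere, concerns degeneracies of higher order.
\end{itemize}

\section{Hypersurfaces of finite type}\label{sec:finite}

Throughout, $\rho:\R^n\setminus\{0\}\to(0,\infty)$ is smooth and positively homogeneous of degree $1$, its Hessian is positive semidefinite, and for some integer $\tau\geq2$,
\begin{equation}\label{eq:type}
\sum_{j=1}^\tau|(v\cdot\nabla)^j\rho(\eta)|\gtrsim1,\qquad \eta\in\Sigma,\ v\in S^{n-1}.
\end{equation}
We abbreviate $\sigma=(n-1)/\tau$.

\begin{lemma}\label{lem:convex}
Let $v$ be a unit vector tangent to $\Sigma$ at $\eta$. For $u\geq0$, let $F(u)=\rho(\eta+uv)$ and $g=uF'/F$. Then, uniformly in $\eta$ and $v$,
\[
F\sim1+u,\qquad 1\wedge u^\tau\lesssim1-\frac1F\leq g\lesssim1,\qquad |(u\partial_u)^jg|\leq C_j\,g\quad(j\geq1).
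\]
\end{lemma}

\begin{proof}
The function $F$ is convex, with $F(0)=1$ and $F'(0)=0$. Hence it is nondecreasing and $uF'\geq F-1\geq0$. By homogeneity, $F\sim|\eta+uv|\sim1+u$ and $|F^{(j)}|\lesssim(1+u)^{1-j}$.

Fix $k\geq\tau$ and let $S(u)=\sum_{j=2}^k|F^{(j)}(0)|u^j$. By~\eqref{eq:type}, $S(u)\gtrsim u^\tau$ for $u\leq1$. We expand $s\mapsto F(us)-1$ by Taylor's formula on $[0,1]$. Since all norms on polynomials of degree at most $k$ are equivalent,
\[
S(u)\lesssim\sup_{[0,u]}(F-1)+u^{k+1}=F(u)-1+u^{k+1}.
\]
For $u\leq u_0$, with $u_0$ small, the last term is absorbed by the left-hand side. Using Taylor's formula again, we get
\begin{equation}\label{eq:S}
u^\tau+u^j|F^{(j)}(u)|\lesssim S(u)\lesssim F(u)-1,\qquad u\leq u_0,\quad 1\leq j\leq k.
\end{equation}
For $u\geq u_0$, convexity gives $F(u)-1\geq(u/u_0)(F(u_0)-1)\gtrsim u\gtrsim u^j|F^{(j)}(u)|$.

Thus $1\wedge u^\tau$ and all the quotients $u^jF^{(j)}/F$, $j\geq1$, are $O(1-1/F)$. Finally, $(u\partial_u)^jg$ is a polynomial without constant term in these quotients.
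\end{proof}

\section{Stationary phase lemmas}\label{sec:stationary}

We treat the two frequency ranges together, under the hypotheses of~\cite{DEL}.

\begin{assumption}\label{ass}
Let $Z=(0,2]$ or $Z=[1/2,\infty)$. The function $\omega$ is real and smooth on $Z$, and for some $a>0$ and some integer $m\geq2$,
\[
r|\omega'(r)|\sim r^a,\qquad r^j|\omega^{(j)}(r)|\lesssim r^a\quad(j\geq2),\qquad r^m|\omega^{(m)}(r)|\gtrsim r^{\tilde a},\qquad r\in Z.
\]
Here $\tilde a\geq a$ if $Z=(0,2]$, while $\tilde a=a$ or $\tilde a<0$ if $Z=[1/2,\infty)$. Moreover, either
\[
\alpha(r^2)\sim r^\theta,\qquad r^j|\partial_r^j(\alpha(r^2))|\lesssim r^\theta\quad(j\geq1),\qquad r\in Z,
\]
for some $\theta>0$, or $\alpha=0$. In the latter case we set $\theta=\infty$, and $tN^\theta$ is to be read as $0$.
\end{assumption}

From now on, $N\in2^\Z$ is such that $[N/2,2N]\subset Z$. We put
\[
\lambda=tN^a,\qquad \tl=tN^{\tilde a}\leq\lambda,\qquad
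\Phi_N=\rho^\mu e^{it\omega(\rho)-t\alpha(\rho^2)}\psi(\rho/N),\qquad K_N=\mathscr F^{-1}\Phi_N .
\]
Let $E_N=e^{-ctN^\theta}$, with $c>0$ small. Rescaling gives
\[
K_N(x)=N^{n+\mu}E_N\,I_N(Nx),\qquad I_N(x)=\int_{\R^n}e^{ix\cdot\xi+i\phi(\rho(\xi))}\,h(\rho(\xi))\,d\xi,
\]
where $\phi(r)=t\omega(Nr)$ and $h(r)=(2\pi)^{-n}E_N^{-1}e^{-t\alpha(N^2r^2)}r^\mu\psi(r)$. Each derivative of the damping factor costs at most $\br{tN^\theta}$, which the exponential absorbs. Therefore, on $[1/2,2]$,
\begin{equation}\label{eq:phi}
|\phi'|\sim\lambda,\qquad|\phi^{(j)}|\lesssim\lambda\quad(j\geq2),\qquad|\phi^{(m)}|\gtrsim\tl,\qquad|h^{(j)}|\lesssim1\quad(j\geq0).
\end{equation}
By van der Corput's lemma, for every $X\in\R$,
\begin{equation}\label{eq:J}
J_N(X):=\sup_{[r_1,r_2]\subset[1/2,2]}\Big|\int_{r_1}^{r_2}e^{iXr+i\phi(r)}\,dr\Big|\lesssim\br{\tl}^{-\frac1m}.
\end{equation}
We write $x=|x|\nu$ with $\nu\in S^{n-1}$, and denote by $\eta_\pm=\eta_\pm(\nu)$ the point of $\Sigma$ with outer normal $\pm\nu$. Note that $|\nu\cdot\eta_\pm|\sim1$.

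\begin{lemma}\label{lem:main}
There is $C_0>0$ such that, for $\lambda\geq1$ and any $L>0$,
\[
|I_N(x)|\lesssim\begin{cases}
\lambda^{-\sigma}\big(J_N(x\cdot\eta_+)+J_N(x\cdot\eta_-)\big),&|x|\leq C_0\lambda,\\
|x|^{-L},&|x|\geq C_0\lambda.
\end{cases}
\]
\end{lemma}

\begin{proof}
If $|x|\geq C_0\lambda$ with $C_0$ large, the phase has gradient of size $|x|$ and all its derivatives are $O(|x|)$. Repeated integration by parts gives the second bound.

Let $|x|\leq C_0\lambda$. We estimate the integral over the half-space $\pm\nu\cdot\xi>0$, writing $\eta=\eta_\pm$ and $X=x\cdot\eta$. If $n=1$, we put $\xi=r\eta$ and integrate by parts once, against the primitive of $e^{iXr+i\phi(r)}$. If $n\geq2$, we use the coordinates
\[
\xi=s(\eta+uv),\qquad s,u>0,\quad v\perp\nu,\quad|v|=1.
\]
With $F$ and $g$ as in Lemma~\ref{lem:convex}, we have $x\cdot\xi=sX$ and $\rho(\xi)=r:=sF(u)$. The integral becomes
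\[
|\nu\cdot\eta|\int_{S^{n-2}}\int_0^\infty e^{isX}s^{n-1}\Big(\int_0^\infty e^{i\phi(r)}h(r)\,u^{n-2}\,du\Big)ds\,dv .
\]
Let $D$ be the derivative $u\,d/du$ at fixed $s$ and $v$. On functions of $(r,u)$ it acts as $u\partial_u+g(u)\,r\partial_r$. Suppose that $\phi'>0$; otherwise replace $i$ by $-i$ in the two operators below. Then
\[
(1-iD)e^{i\phi(r)}=w\,e^{i\phi(r)},\qquad w=1+g(u)\,r|\phi'(r)|\sim1+\lambda g .
\]
By Lemma~\ref{lem:convex} and~\eqref{eq:phi}, $|(u\partial_u)^j\partial_r^kw|\lesssim w$ for all $j,k$. We integrate by parts $n+1$ times in $u$. There are no boundary terms, since $u^{n-1}$ vanishes at $0$ and $h(sF(u))=0$ for large $u$. This replaces $h$ by
\[
\tilde h(r,u)=\Big[\big(1+i(D+n-1)\big)\circ\frac1w\Big]^{n+1}h,\qquad|\tilde h|+|\partial_r\tilde h|\lesssim(1+\lambda g)^{-n-1}.
\]
Now we fix $u$ and $v$, and change variable from $s$ to $r$. The integral in $s$ is
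\[
F^{-n}\int_{1/2}^2e^{iXr+i\phi(r)}\,\Big\{e^{-iX(1-1/F)r}\,\tilde h(r,u)\,r^{n-1}\Big\}\,dr .
\]
Since $|X|(1-1/F)\lesssim\lambda g$, the term in braces and its $r$-derivative are $O((1+\lambda g)^{-n})$. Integrating by parts as for $n=1$, we bound the integral over the half-space by $CJ_N(X)V(\eta)$, where
\begin{equation}\label{eq:V}
V(\eta)=\int_{S^{n-2}}\int_0^\infty\frac{u^{n-2}\,du\,dv}{F^n(1+\lambda g)^n}
\lesssim\int_0^1\frac{u^{n-2}\,du}{(1+\lambda u^\tau)^n}+\lambda^{-n}\int_1^\infty\frac{du}{u^2}\lesssim\lambda^{-\sigma}.
\end{equation}
This is the first bound.
\end{proof}

Lemma~\ref{lem:main}, \eqref{eq:J} and the trivial bound $|I_N|\lesssim1$ give
\begin{equation}\label{eq:A}
\|K_N\|_{L^\infty}\lesssim A_N:=N^{n+\mu}E_N\,\br{\lambda}^{-\sigma}\br{\tl}^{-\frac1m}.
\end{equation}
The next lemma is needed only in the critical endpoint cases. It says that, at a given point, few frequencies come close to this bound.

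\begin{lemma}\label{lem:sum}
Uniformly in $t$ and $x$, we have $\sum_{N:\,\tl\geq1}|K_N(x)|/A_N\lesssim1$. If $a\neq1$, the same holds for the sum over all $N$ with $\lambda\geq1$.
\end{lemma}

\begin{proof}
Each term is bounded, so we may discard a bounded number of them. By Lemma~\ref{lem:main},
\begin{equation}\label{eq:ratio}
|K_N(x)|/A_N\lesssim\br{\tl}^{\frac12}\Big(\lambda^{-1}+\sum_\pm J_N(Nx\cdot\eta_\pm)\Big).
\end{equation}
Fix a sign, and let $X=x\cdot\eta_\pm$ and $f(r)=Xr+t\omega(r)$. The phase in $J_N(NX)$ is $f(Nr)$. Since $f^{(m)}\neq0$, Rolle's theorem shows that $f',\dots,f^{(m)}$ have at most $m^2$ zeros in $Z$ altogether. We discard those $N$ for which $[2^{-m}N,2^mN]$ contains one of these zeros or is not contained in $Z$.

For the other $N$, and $1\leq k<m$, the function $|f^{(k)}|$ is monotone on this interval. Hence
\[
|f^{(k)}(r)|\geq\min\Big\{\int_{r/2}^r|f^{(k+1)}|,\ \int_r^{2r}|f^{(k+1)}|\Big\},\qquad r\in[2^{-k}N,2^kN].
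\]
Descending from $k=m$, we get $|f^{(k)}|\gtrsim tN^{\tilde a-k}$ on $[2^{-k}N,2^kN]$. For $k=1$, van der Corput's lemma gives $J_N(NX)\lesssim\tl^{-1}$. So~\eqref{eq:ratio} is $O(\tl^{-1/2})$, which is summable over $\tl\geq1$.

If $a\neq1$, we also discard the boundedly many $N$ with $C^{-1}|X|\leq tN^{a-1}\leq C|X|$, where $C$ is large. For the others, $|f'|\gtrsim tN^{a-1}$ on $[N/2,2N]$. Then $J_N(NX)\lesssim\lambda^{-1}$, and~\eqref{eq:ratio} is $O(\lambda^{-1/2})$.
\end{proof}

\section{Estimates for evolution equations}\label{sec:estimates}

In this section $1\leq p\leq2\leq q\leq\infty$, and we recall that $\sigma=(n-1)/\tau$.

\subsection{Low frequencies}

We call $\kappa$ \emph{critical} if one of the following holds:
\begin{align}
\tag{C1}\label{C1}&\kappa=a\sigma d\quad\text{and}\quad a<\tilde a\wedge\theta;\\
\tag{C2}\label{C2}&\kappa=a\sigma d+\tilde ad/m\quad\text{and}\quad\tilde a<\theta.
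\end{align}
We set $\ell=1/(q\wedge p')$ if $(p,q)$ is on an edge and $\kappa$ is critical. We set $\ell=1$ if $(p,q)$ is the corner, $a=1$ and~\eqref{C1} holds. In all other cases, $\ell=0$.

\begin{theorem}\label{thm:low}
Let Assumption~\ref{ass} hold with $Z=(0,2]$. Let $\kappa>0$, or $\kappa\geq0$ if $(p,q)$ is interior. Then
\begin{equation}\label{eq:low}
\|\rho^\mu e^{it\omega(\rho)-t\alpha(\rho^2)}\chi_0(\rho)\|_{M_p^q}\lesssim(1+t)^{-\delta_\low}\,(\log(2+t))^\ell,\qquad t\geq0,
\end{equation}
where
\[
\delta_\low=\begin{cases}
\frac\kappa\theta,&\theta\leq a,\\[2pt]
\min\big\{\frac\kappa a,\ \frac\kappa\theta+(1-\frac a\theta)\sigma d\big\},&a\leq\theta\leq\tilde a,\\[2pt]
\min\big\{\frac\kappa a,\ \frac\kappa{\tilde a}+(1-\frac a{\tilde a})\sigma d,\ \frac\kappa\theta+(1-\frac a\theta)\sigma d+(1-\frac{\tilde a}\theta)\frac dm\big\},&\tilde a\leq\theta.
\end{cases}
\]
Suppose in addition that $\omega(r)\sim r^a$ as $r\to0$. Then~\eqref{eq:low} holds with $e^{it\omega}-e^{-it\omega}$ in place of $e^{it\omega}$ for all $\kappa>-a$, and for $\kappa=-a$ if $(p,q)$ is interior. In this version, $\delta_\low=\frac{\kappa+a}\theta-1$ when $\theta\leq a$.
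\end{theorem}

The proof is given in~\textsection\ref{sec:prooflow}.

\subsection{High frequencies}

When $Z=[1/2,\infty)$, we follow~\cite{DEL} in writing $b,\tilde b$ for $a,\tilde a$. We put
\[
\begin{aligned}
&\kappa^*=b\big(\sigma+\tfrac1m\big)d,&&\delta_\high=\big(\sigma+\tfrac1m\big)d,&&\text{if $\tilde b=b$,}\\
&\kappa^*=b\sigma d,&&\delta_\high=\min\big\{\big(\sigma+\tfrac1m\big)d,\ \tfrac\kappa{\tilde b}+\big(1-\tfrac b{\tilde b}\big)\sigma d\big\},&&\text{if $\tilde b<0$.}
\end{aligned}
\]

\begin{theorem}\label{thm:hi}
Let Assumption~\ref{ass} hold with $Z=[1/2,\infty)$. Suppose either that $\alpha=0$ and $\kappa\leq\kappa^*$, or that $0<\theta\leq b$. Let $\kappa\neq0$ unless $(p,q)$ is interior. Then
\[
\|\rho^\mu e^{it\omega(\rho)-t\alpha(\rho^2)}\chi_1(\rho)\|_{M_p^q}\lesssim\begin{cases}
t^{-\frac{\kappa_+\wedge\kappa^*}b-\frac{(\kappa-\kappa^*)_+}\theta},&0<t<1,\\
t^{-\delta_\high},&t\geq1,\ \alpha=0,\\
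e^{-ct},&t\geq1,\ \alpha\neq0,
\end{cases}
\]
with the following two exceptions, in which $\ell=1/(q\wedge p')$ on the edges and $\ell=1$ at the corner.
\begin{itemize}
\item[(a)] Let $\kappa=\kappa^*$, with $(p,q)$ either on an edge, or at the corner with $b=1$ and $\tilde b<0$. If $\alpha=0$, no estimate is asserted. If $\theta<b$, the bound for $t<1$ is multiplied by $(\log(2/t))^\ell$.
\item[(b)] Let $\alpha=0$, $\tilde b<0$ and $\kappa=\kappa^*+\tilde bd/m$, with $(p,q)$ on an edge. Then the bound for $t\geq1$ is multiplied by $(\log(2t))^\ell$.
\end{itemize}
\end{theorem}

Apart from (a) and (b), this is the content of \cite[Theorems~2 and~3]{DEL}. The proof is given in~\textsection\ref{sec:proofhi}.

\section{Application to PDE: the logarithms occur}\label{sec:models}

\begin{example}[The corner]\label{ex:corner}
Consider the Boussinesq equation in $\R^3$, for which $\rho=|\xi|$, $\omega(r)=r\sqrt{1+r^2}$ and $\alpha=0$. Then $a=1$, $\tilde a=3$ and $m=\tau=2$. For $(p,q)=(1,\infty)$ and $\mu=-2$ we have $\kappa=\delta_\low=1$.

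Let $t\geq8$ and $R=t^{-1/3}$. Multiplication by $\chi_0(|\xi|/R)$ is bounded on $M_1^\infty$ uniformly in $R$, and it turns the cutoff in~\eqref{eq:low} into $\chi_0(|\xi|/R)$. At $|x|=t$, the imaginary part of the resulting kernel is
\[
\frac1{2\pi^2t}\int_0^\infty\sin(tr)\sin(t\omega(r))\,\chi_0(r/R)\,\frac{dr}r .
\]
Since $|\omega(r)-r|\leq r^3$, replacing $\omega(r)$ by $r$ changes the integral by $O(1)$. The integral is therefore $\frac12\log(tR)+O(1)$, and the norm in~\eqref{eq:low} is at least $ct^{-1}\log t$ for large $t$.

For the Klein-Gordon phase $\omega(r)=\sqrt{1+r^2}$, we have $|\omega(r)-r|\leq1/r$. The same computation with the cutoff $\chi_1(r)\chi_0(r/R)$, for fixed $t$ and $R\to\infty$, shows that the norm in Theorem~\ref{thm:hi}(a) is infinite.
\end{example}

\begin{example}[The edges]\label{ex:edge}
Let $p=1$, $2\leq q<\infty$, $\tau=m=2$ and $r^2|\omega''(r)|\sim r^{\tilde a}$. This covers the plate, Boussinesq and Klein-Gordon equations with $A=-\Delta$. Let $\lambda$ be large and $tN^\theta\leq1$, so that $\|I_N\|_{L^2}\sim1$ by Plancherel's theorem.

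The interval $T=-\phi'([1/2,2])$ has length $O(\tl)$, and $J_N(X)\lesssim1/\operatorname{dist}(X,T)$. Let $\Omega$ be the set of points $|x|\leq C_0\lambda$ at which $x\cdot\eta_+$ or $x\cdot\eta_-$ is within distance $R$ of $T$. Polar coordinates and Lemma~\ref{lem:main} give
\[
|\Omega|\lesssim\lambda^{n-1}(\tl+R),\qquad\int_{\R^n\setminus\Omega}|I_N|^2\,dx\lesssim R^{-1}+\lambda^{-1}.
\]
For a large fixed $R$, H\"older's inequality yields $1\lesssim\|I_N\|_{L^2(\Omega)}\leq|\Omega|^{d/2}\|I_N\|_{L^q}$, that is,
\begin{equation}\label{eq:lower}
\|K_N\|_{L^q}\gtrsim N^\kappa\lambda^{-\sigma d}\br{\tl}^{-\frac d2}.
\end{equation}
If $\kappa$ is critical, the right-hand side equals $t^{-\delta_\low}$ for $\sim\log t$ values of $N$ (see~\textsection\ref{sec:end}). On the other hand, interpolation between $q=2$ and $q=\infty$ gives
\[
\sum_N\|\mathscr F^{-1}(\psi(\rho/N)\hat f)\|_{L^q}^q\lesssim\|f\|_{L^q}^q .
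\]
Taking for $f$ the full kernel, we see that the norm in~\eqref{eq:low} is at least $ct^{-\delta_\low}(\log t)^{1/q}$ for large $t$. In the same way, the logarithms on the edges in Theorem~\ref{thm:hi} are attained, and the norm is infinite in case (a) when $\alpha=0$.
\end{example}

\section{Proof of low frequencies estimates}\label{sec:prooflow}

\subsection{The dyadic bound and its summation}\label{sec:dyadic}

This subsection applies to both frequency ranges. By duality we may assume $p\leq q'$, so that $d=1-2/q$, and $p=1$ unless $(p,q)$ is interior. From the size of $\Phi_N$ alone,
\[
\|\Phi_N\|_{M_2^2}\lesssim N^\mu E_N,\qquad\|\Phi_N\|_{M_1^2}=\|K_N\|_{L^2}\lesssim N^{\mu+\frac n2}E_N .
\]
The point $(1/p,1/q)$ is a convex combination of $(\frac12,\frac12)$, $(1,\frac12)$ and $(1,0)$, with weight $d$ on the last. Interpolating with~\eqref{eq:A}, we obtain
\begin{equation}\label{eq:B}
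\|\Phi_N\|_{M_p^q}\lesssim N^\kappa\br{\lambda}^{-\sigma d}\br{\tl}^{-\frac dm}E_N\lesssim B_N:=N^\kappa\br{tN^a}^{-\sigma d}\br{tN^{\tilde a}}^{-\frac dm}\br{tN^\theta}^{-M}.
\end{equation}
Here we fix $M$ with $M\theta>|\kappa|+a+|\tilde a|$.

We divide the frequencies into at most four intervals, called \emph{zones}, on which each of $\lambda$, $\tl$, $tN^\theta$ stays either $<1$ or $\geq1$. On a zone, $B_N=c(t)N^\gamma$, where the \emph{slope} $\gamma$ belongs to a finite set independent of $t$. The slope is negative where $tN^\theta\geq1$. A zone is \emph{flat} if $\gamma=0$.

The multipliers in our theorems are locally integrable, so their dyadic series converge in $\mathcal S'$. It is thus enough to bound finite sums uniformly.

\begin{lemma}\label{lem:zone}
Let $Q$ be a finite subset of a zone, $\Phi_Q=\sum_{N\in Q}\Phi_N$ and $B=\max_QB_N$.
\begin{itemize}
\item[(i)] If the zone is not flat, or if $(p,q)$ is interior, then $\|\Phi_Q\|_{M_p^q}\lesssim B$.
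\item[(ii)] If the zone is flat and $\lambda\geq1$ on it, then $\|\Phi_Q\|_{M_1^q}\lesssim(\#Q)^{1/q}B$, unless $q=\infty$, $a=1$ and $\tl<1$. In that case $\|\Phi_Q\|_{M_1^\infty}\lesssim(\#Q)B$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\gamma\neq0$, we sum a geometric series. If $(p,q)$ is interior, let $T$ be the operator with multiplier $\Phi_Q$. Each $\Delta_j$ meets boundedly many $\Phi_N$, so
\[
\|Tf\|_{L^q}^2\lesssim\sum_j\|T\Delta_jf\|_{L^q}^2\lesssim B^2\sum_j\|\Delta_jf\|_{L^p}^2\lesssim B^2\|f\|_{L^p}^2 .
\]

(ii) Let $K=\sum_QK_N$. On a flat zone $E_N\sim1$, so $A_N\sim c(t)N^\beta$ for some $\beta$. If $q=\infty$, then $A_N\sim B$. The claim follows from Lemma~\ref{lem:sum}, or from the triangle inequality in the exceptional case. If $q=2$, it follows from Plancherel's theorem.

Let $2<q<\infty$ and $S(x)=\sum_QA_N^{q-2}|K_N(x)|^2$. Since $A_N^{q-2}\|K_N\|_{L^2}^2\lesssim B^q$, it suffices to show that $\|K\|_{L^q}^q\lesssim\int S\,dx$. If $\beta\neq0$, then for any $\Lambda>0$,
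\[
|K|\lesssim\sum_{A_N\leq\Lambda}A_N+S^{\frac12}\Big(\sum_{A_N>\Lambda}A_N^{2-q}\Big)^{\frac12}\lesssim\Lambda+S^{\frac12}\Lambda^{1-\frac q2}.
\]
The choice $\Lambda=S(x)^{1/q}$, as usual in real interpolation, gives $|K|^q\lesssim S$.

If $\beta=0$, we cannot have both $a=1$ and $\tl<1$. Indeed, flatness would then give $\kappa=\sigma d$, and so $\beta=n+\mu-\sigma=(n-2\sigma)/q>0$. Hence Lemma~\ref{lem:sum} applies, and $\|K\|_{L^\infty}\lesssim A_N$ for every $N\in Q$. By Plancherel's theorem, $\|K\|_{L^q}^q\leq\|K\|_{L^\infty}^{q-2}\|K\|_{L^2}^2\lesssim\int S\,dx$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}\label{sec:end}

\begin{proof}
For $t<1$ we have $B_N=N^\kappa\leq1$, and Lemma~\ref{lem:zone}(i) applies.

Let $t\geq1$, and regard $B_N$ as a function of real $N\in(0,1]$. It has slope $\kappa\geq0$ near $0$ and decreases after $t^{-1/\theta}$. Its maximum is therefore attained at a point $N=t^{-1/s}$ with $s\in\{a,\tilde a,\theta\}$ and $s\leq\theta$. At such a point,
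\[
B_N=t^{-\delta(s)},\qquad\delta(s)=\frac\kappa s+\Big(1-\frac as\Big)_+\sigma d+\Big(1-\frac{\tilde a}s\Big)_+\frac dm .
\]
The least of these numbers $\delta(s)$ is exactly $\delta_\low$, so $\max B_N=t^{-\delta_\low}$.

Below $t^{-1/\theta}$ there are at most three zones:
\begin{itemize}
\item the zone $\lambda<1$, with slope $\kappa$, which can be flat only if $(p,q)$ is interior;
\item the zone $\tl<1\leq\lambda$, present only if $a<\tilde a\wedge\theta$, with slope $\kappa-a\sigma d$;
\item the zone $\tl\geq1$, present only if $\tilde a<\theta$, with slope $\kappa-a\sigma d-\tilde ad/m$.
\end{itemize}
The last two contain $O(\log(2+t))$ frequencies, and they are flat only under~\eqref{C1} and~\eqref{C2}, respectively. Lemma~\ref{lem:zone} now gives~\eqref{eq:low}.

Finally, consider $e^{it\omega}-e^{-it\omega}$. Where $\lambda\geq1$, we treat the two exponentials separately, as above. Where $\lambda<1$, estimate~\eqref{eq:B} used only the size of the multiplier, which has now gained the factor $|t\omega|\lesssim\lambda$. So we may replace $B_N$ by $(1\wedge\lambda)B_N$, and the first slope becomes $\kappa+a$. The values at the points $t^{-1/s}$ are unchanged if $\theta\geq a$. If $\theta\leq a$, the maximum is attained at $t^{-1/\theta}$ and equals $t^{1-(\kappa+a)/\theta}$.
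\end{proof}

\section{Proof of high frequencies estimates}\label{sec:proofhi}

\begin{proof}[Proof of Theorem~\ref{thm:hi}]
If $t\geq1$ and $\alpha\neq0$, the first inequality in~\eqref{eq:B} gives the bound $\sum_{N\geq1}N^\kappa e^{-ctN^\theta}\lesssim e^{-ct/2}$.

Let $t<1$. The slope is $\kappa$ up to $t^{-1/b}$. It is then $\kappa-\kappa^*$ up to $t^{-1/\theta}$ (up to $\infty$ if $\alpha=0$), and negative afterwards. Thus the maximum of $B_N$ is attained at $1$, $t^{-1/b}$ or $t^{-1/\theta}$, according as $\kappa\leq0$, $0<\kappa\leq\kappa^*$ or $\kappa>\kappa^*$. The corresponding values are
\[
1,\qquad t^{-\frac\kappa b},\qquad t^{-\frac{\kappa^*}b-\frac{\kappa-\kappa^*}\theta}.
\]

Let $t\geq1$ and $\alpha=0$. If $\tilde b=b$, there is one zone, with slope $\kappa-\kappa^*\leq0$. If $\tilde b<0$, the slope is $\kappa-\kappa^*-\tilde bd/m$ on the zone $N\leq t^{-1/\tilde b}$, where $\tl\geq1$, and it is $\kappa-\kappa^*\leq0$ afterwards. The maximum is attained at $1$ or, if $\tilde b<0$, possibly at $t^{-1/\tilde b}$. It equals $t^{-\delta_\high}$.

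We conclude by Lemma~\ref{lem:zone}. A power of $\#Q$ appears only in cases (a) and (b). In (a) with $\theta<b$ we have $\#Q\lesssim\log(2/t)$, and in (b) we have $\#Q\lesssim\log(2t)$.
\end{proof}

\appendix

\section{Degeneracies of higher order on the edges}\label{sec:app}

In Example~\ref{ex:edge} we took $\tau=m=2$. For larger $\tau$ or $m$, the interpolated bound~\eqref{eq:B} has some room to spare on the edges, and this recovers more of the statements in~\cite{DEL}. The use of curvature below is in the spirit of~\cite{Sv}.

\begin{proposition}
Let $p=1$, $2<q<\infty$ and $\lambda\geq1$. For some $\e>0$, we have $\|K_N\|_{L^q}\lesssim\lambda^{-\e}B_N$ if $n\geq2$ and $\tau>2$, and $\|K_N\|_{L^q}\lesssim\br{\tl}^{-\e}B_N$ if $m>2$.
\end{proposition}

These gains are summable on flat zones. Hence, on the edges with $d>0$, all the logarithms and exceptions in Theorems~\ref{thm:low} and~\ref{thm:hi} disappear if $n\geq2$ and $\tau>2$. If $m>2$, those coming from a zone with $\tl\geq1$ disappear, in particular the one due to~\eqref{C2}.

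\begin{proof}
We use the sublevel form of van der Corput's lemma: if $|f^{(j)}|\geq\Lambda$ on an interval, then $|\{|f|\leq s\}|\leq C_j(s/\Lambda)^{1/j}$. The proof of Lemma~\ref{lem:main}, with $V=1$ if $n=1$, and polar coordinates give
\[
\|I_N\|_{L^q}^q\lesssim P_1P_2+\lambda^{-L},\qquad P_1=\lambda^{n-1}\int_{S^{n-1}}V(\eta_+(\nu))^q\,d\nu,\qquad P_2=\int_\R J_N(X)^q\,dX .
\]
Since $\|K_N\|_{L^q}=N^\kappa E_N\|I_N\|_{L^q}$ and $qd=q-2$, we must prove $P_1\lesssim\lambda^{-\sigma(q-2)}$ and $P_2\lesssim\br{\tl}^{-(q-2)/m}$, with a power gain in the respective cases.

For $n=1$ or $\tau=2$, the bound for $P_1$ follows from $V\lesssim\lambda^{-\sigma}$. Otherwise, let $k_1,\dots,k_{n-1}$ be the principal curvatures at $\eta$, and let $k$ be the largest. Write $y=uv$ in principal coordinates. By~\eqref{eq:S}, $g\gtrsim\sum_i(k_iy_i^2+|y_i|^\tau)$ for $|y|\leq1$. Hence~\eqref{eq:V} improves to
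\[
V\lesssim\prod_i\big((\lambda k_i)^{-\frac12}\wedge\lambda^{-\frac1\tau}\big).
\]
The Gauss map has Jacobian $\prod_ik_i$, and $\lambda^{n-1}V^2\prod_ik_i\lesssim1$. So, for small $\e>0$,
\[
P_1\lesssim\int_\Sigma V^{q-2}\lesssim\lambda^{-\sigma(q-2)}\int_\Sigma\big(\lambda^{1-\frac2\tau}k\big)^{-\e}.
\]
It remains to see that $k^{-\e}$ is integrable. The Hessian of $\rho$ annihilates the radial direction, so $k\gtrsim\partial_v^2\rho$ on $\Sigma$ for every unit vector $v$. By~\eqref{eq:type}, near any point of $\Sigma$ we have $|\partial_v^j\rho|\gtrsim1$ for some $v$ and some $2\leq j\leq\tau$. The sublevel estimate along lines parallel to $v$ shows that $(\partial_v^2\rho)^{-\e}$ is integrable near that point in $\R^n$. By homogeneity, it is also integrable near that point on $\Sigma$.

For $P_2$, let $0<s\leq s_0:=\br{\tl}^{-1/m}$ and $U=\{r\in[1/2,2]:|\phi''(r)|<s^{-2}\}$. Then $|U|\lesssim(s^2\br{\tl})^{-\e}$, where $\e>0$ is small if $m>2$, and $\e=0$ if $m=2$. Since $\phi^{(m)}\neq0$, both $U$ and its complement are unions of boundedly many intervals on which $\phi'$ is monotone.

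If $\operatorname{dist}(-X,\phi'(U))\geq1/s$, then van der Corput's lemma, of order $1$ on $U$ and of order $2$ elsewhere, gives $J_N(X)\leq Cs$. Therefore $|\{J_N>Cs\}|\lesssim s^{-1}+s^{-2}|U|$. By~\eqref{eq:J},
\[
P_2\lesssim\int_0^{s_0}s^{q-1}\big(s^{-1}+s^{-2}(s^2\br{\tl})^{-\e}\big)\,ds\lesssim s_0^{q-2}\Big(s_0+\br{\tl}^{-\e(1-\frac2m)}\Big),
\]
as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNW} J. Bruna, A. Nagel, S. Wainger, \emph{Convex hypersurfaces and Fourier transforms}, Ann. of Math. 127 (1988), 333--365.

\bibitem{CMY} W. Chen, C. Miao, X. Yao, \emph{Dispersive estimates with geometry of finite type}, Comm. Partial Differential Equations 37 (2012), 479--510.

\bibitem{COX} Y. Cho, T. Ozawa, S. Xia, \emph{Remarks on some dispersive estimates}, Commun. Pure Appl. Anal. 10 (2011), 1121--1128.

\bibitem{DE21} M. D'Abbicco, M.R. Ebert, \emph{$L^p-L^q$ estimates for a parameter-dependent multiplier with oscillatory and diffusive components}, J. Math. Anal. Appl. 504 (2021), 125393.

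\bibitem{DE25} M. D'Abbicco, M.R. Ebert, \emph{Sharp $L^p-L^q$ estimates for evolution equations with damped oscillations}, Math. Ann. (2025), doi:10.1007/s00208-025-03092-y.

\bibitem{DEL} M. D'Abbicco, M.R. Ebert, A. Lagioia, \emph{Dispersive-Dissipative estimates for Boussinesq and other generalized wave equations}, arXiv:2606.00276.

\bibitem{DL} M. D'Abbicco, A. Lagioia, \emph{On the two critical exponents for a dispersive equation with weak dissipation}, arXiv:2610.22616.

\bibitem{GPW} Z. Guo, L. Peng, B. Wang, \emph{Decay estimates for a class of wave equations}, J. Funct. Anal. 254 (2008), 1642--1660.

\bibitem{KPV} C.E. Kenig, G. Ponce, L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. 40 (1991), 33--69.

\bibitem{Me} B. Melinand, \emph{Dispersive estimates for nonhomogeneous radial phases: an application to weakly dispersive equations and water wave models}, arXiv:2304.05677.

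\bibitem{Mi} A. Miyachi, \emph{On some singular Fourier multipliers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 267--315.

\bibitem{Ru} M. Ruzhansky, \emph{Multidimensional decay in van der Corput lemma}, arXiv:0711.0598.

\bibitem{St70} E.M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{St93} E.M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Su} M. Sugimoto, \emph{A priori estimates for higher order hyperbolic equations}, Math. Z. 215 (1994), 519--531.

\bibitem{Sv} I. Svensson, \emph{Estimates for the Fourier transform of the characteristic function of a convex set}, Ark. Mat. 9 (1971), 11--22.

\end{thebibliography}

\end{document}
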